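\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ad}{a^\dagger}
\newcommand{\Bd}{B^\dagger}
\newcommand{\sA}{\mathsf A}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}

\begin{document}

\begin{center}
{\bf\LARGE Convergence and resummation of the\\[1mm]
stationary state of a damped rotator}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:} {\it The expansion of the stationary state of a
driven, damped, noisy rotator in the strength of the potential is shown to
converge. Its radius is at least $3/10$ of the depinning threshold at every
temperature and friction, and at weak friction it is at least of the order of
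the friction to the power $2/3$. Neither bound can be improved by more than a
factor $3.4$. A quotient of two entire series gives the state at all
couplings.}

\section{Introduction and model}

A pendulum pushed by a constant torque and coupled to a heat bath settles in a
state that carries a current, and no closed formula for this state is known.
The question addressed here is how far perturbation theory in the strength of
the potential reaches.

The angle $q\in\RR/2\pi\mathbb Z$ and the momentum $p\in\RR$ obey
\begin{equation}\label{model}
\dot q=\frac pJ,\qquad
\dot p=2gV\sin q-\tau-\frac\xi J\,p+\sqrt{\frac{2\xi}\beta}\;\dot w .
\end{equation}
Here $J$ is the moment of inertia, $\xi$ the friction, $\beta^{-1}$ the
temperature, $\tau$ the torque, $2gV\cos q$ the potential and $\dot w$ a
standard white noise. Only three combinations matter:
\begin{equation}\label{param}
\gamma=\xi\sqrt{\beta/J}>0,\qquad f=-\beta\tau,\qquad \lambda=2\beta Vg .
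\end{equation}
The process has a unique invariant probability $F(q,p)\frac{dq\,dp}{2\pi}$.
The density $F$ is smooth, and from any initial point the expectation of a
bounded observable converges to its stationary value \cite[Prop.~1]{IOS}. For
$\tau=0$ the state is Gibbsian, and for $g=0$ it is a shifted Maxwellian.

Let $G_\beta$ be the centered Gaussian density of variance $J/\beta$, and let
$:\!p^n\!:$ be its monic orthogonal polynomials. Gallavotti, Iacobucci and Olla
\cite{GIO} looked for $F$ in the form
\begin{equation}\label{herm}
F=G_\beta(p)\sum_{n\ge0}\rho_n(q):\!p^n\!:\,,\qquad
\rho_n(q)=\sum_{r\ge0}\lambda^r\sum_{|k|\le r}\rho^{[r]}_{n,k}\,e^{ikq}.
\end{equation}
(They expand in $g$, which only rescales the coefficients.) The convergence and
termwise differentiability of the sum over $n$ are their hypotheses (H1), (H2).
They constructed the coefficients and proved
\begin{equation}\label{old}
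\xi^n|\rho^{[r]}_{n,k}|\le A_r\,\frac{B_r^{\,n}}{n!}
\end{equation}
with constants that do not allow summation over $r$. They asked whether $g=0$
is a singular point, expected the series to be only formal, and called for a
resummation.

The closest convergence result concerns the expansion around equilibrium in
powers of the torque. It converges for torques up to a multiple of
$\min(1,\gamma)$: see \cite[Thm.~5.2]{LS} and \cite[Sec.~2.3]{IOS}. Applied to
the whole force, that argument covers the region
$|f|+|\lambda|\le c\min(1,\gamma)$. Convergent series for periodically forced
chains without noise are constructed in \cite{GKLO}.

Below, $\|F\|$ is the norm of $L^2(G_\beta^{-1}\frac{dq\,dp}{2\pi})$, and
$R=R(\gamma,f)$ is the radius of convergence in $\lambda$, in this norm, of the
series \eqref{herm}.

\begin{theorem}\label{t1}
Let $\gamma>0$ and $f\in\RR$.

(a) The density $F$ extends to a meromorphic function of $\lambda\in\CC$
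without real poles. Its Taylor series at $0$ is the series of \cite{GIO}, and
\begin{equation}\label{lower}
R>\max\Big\{\frac3{10}\,|f|\,,\ \
\frac23\Big(1+\frac94\,\gamma^{-4/3}\Big)^{-1/2}\Big\}.
\end{equation}

(b) For each $0<\ell<R$ there is $C$ such that, for all $n,k,r$,
\begin{equation}\label{new}
\xi^n|\rho^{[r]}_{n,k}|\le C\ell^{-r}
\min\Big\{\frac{\big(3(r+|f|+\ell)\big)^n}{n!}\,,\ \frac{\gamma^n}{\sqrt{n!}}\Big\}.
\end{equation}

(c) For every real $\lambda$ the Hermite expansion of $F$ converges, and it can
be differentiated term by term to any order in $q,p,\lambda$. Moreover
\begin{equation}\label{resum}
F=\frac{\sum_r\lambda^r\Phi^{[r]}}{\sum_r\lambda^rD^{[r]}},\qquad
\|\Phi^{[r]}\|+|D^{[r]}|\le C^{r}r^{-r/6}\quad(r\ge1),
\end{equation}
with a scalar denominator that has no real zero.
\end{theorem}

The second theorem shows that the two scales in \eqref{lower} belong to the
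model and are not artifacts of the estimates. The modified Bessel functions are
denoted by $I_\nu$.

\begin{theorem}\label{t2}
(a) For each $v_*>0$ there is $\gamma_*>0$ such that
\begin{equation}\label{weak}
\tfrac25\,\gamma^{2/3}\le R(\gamma,f)\le\tfrac32\,\gamma^{2/3}
\qquad\text{if }\ \gamma\le\gamma_*,\quad 0<|f|\le v_*\gamma .
\end{equation}

(b) As $\gamma\to\infty$, $R(\gamma,f)$ tends to the smallest modulus
$R_\infty(f)$ of a zero of $\lambda^{-if}I_{if}(\lambda)$. Furthermore
$R_\infty(f)/|f|\to1$ as $|f|\to\infty$.

(c) For each $\gamma$, the radius is finite for all real $f$ outside a
countable set.
\end{theorem}

\noindent{\it Remarks:} (1) In the original variables the series converges
whenever $2|g|V\le0.3\,|\tau|$, whatever the temperature, inertia and friction.
The noiseless pendulum acquires rest points at the depinning threshold
$2|g|V=|\tau|$.

\noindent(2) By Theorem \ref{t2}, the first entry of \eqref{lower} cannot be
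multiplied by more than $10/3$, nor the second by more than $27/8$.

\noindent(3) For $f=0$ the angular density is $e^{-\lambda\cos q}/I_0(\lambda)$.
Thus $R(\gamma,0)=2.40\ldots$, the first zero of the Bessel function $J_0$. At
weak friction an arbitrarily small torque therefore makes the radius collapse.

\noindent(4) The positivity of $R$ and the meromorphy follow the usual pattern
of analytic perturbation theory \cite{Ka}, once a compact operator has been
identified. The main new points are the uniform bounds \eqref{lower} and the
complex pole behind \eqref{weak}.

\section{Dimensionless equations}

Measure $p$ in units of $\sqrt{J/\beta}$ and time in units of $\sqrt{J\beta}$.
The generator of \eqref{model} becomes
\[
\LL=p\,\partial_q+(f+\lambda s(q)-\gamma p)\,\partial_p+\gamma\,\partial_p^2,
\qquad s(q)=\sin q .
\]
Fix a reference velocity $v_0\in\RR$ and put $x=p-v_0$. Two choices will be
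used: the {\it rest frame} $v_0=0$, and the {\it moving frame}
$v_0=v:=f/\gamma$.

Let $G$ be the standard Gaussian density and $e_n(x)$ its orthonormal
polynomials. Put $\HH=L^2(\frac{dq}{2\pi}\otimes G\,dx)$ and
\[
a=\partial_x,\qquad \ad=x-\partial_x,\qquad N=\ad a .
\]
For $\psi\in\HH$ write $\psi=\sum_k\psi_k(x)e^{ikq}=\sum_nc_n(q)e_n(x)$, and
denote the double coefficients by $c_{n,k}$. A bar denotes the average over $q$,
and $\wt\psi=\psi-\ov\psi$. The {\it mass} of $\psi$ is $m=c_{0,0}$.

The equation $\LL^*(G\psi)=0$ reads
\begin{equation}\label{stat}
\big[\gamma N+(v_0+x)\partial_q\big]\psi=\ad(b\psi),\qquad
b=f-\gamma v_0+\lambda s .
\end{equation}
In components it is the classical hierarchy \cite{Ri}
\begin{equation}\label{hier}
(\gamma n+v_0\partial_q)c_n+\sqrt{n+1}\,\partial_qc_{n+1}
+\sqrt n\,\partial_qc_{n-1}=\sqrt n\,b\,c_{n-1},\qquad n\ge0 .
\end{equation}
A {\it solution} will mean an element of $\HH$ that satisfies \eqref{hier} in
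the sense of distributions; $\lambda$ may be complex. In the rest frame
\eqref{hier} is the hierarchy of \cite{GIO}, with
\begin{equation}\label{dict}
\xi^n\rho_n=\gamma^nc_n/\sqrt{n!}\,.
\end{equation}

\begin{lemma}\label{l1}
If $\lambda$ is real and $\psi$ is a solution of mass $m$, then $G\psi=mF$.
\end{lemma}

Indeed, let $\varphi$ be bounded together with all its derivatives. Its
Fourier--Hermite coefficients decay faster than any power, so \eqref{hier} gives
$\int G\psi\,\LL\varphi=0$. The Markov semigroup $P_t$ preserves this class of
functions, because the noise is additive and the drift has bounded derivatives.
Hence $\int G\psi\,P_t\varphi$ does not depend on $t$. Since $G\psi$ is
integrable, the limit $t\to\infty$ gives $\int G\psi\,\varphi=m\int F\varphi$.

\section{The free resolvent}

On the harmonic $k$, the left side of \eqref{stat} acts as
$A_k=\gamma N+ik(v_0+x)$. Multiplication by $x$ is $N$-bounded with relative
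bound zero. Therefore $A_k$, on the domain of $N$, generates a contraction
semigroup $e^{-tA_k}$, its adjoint is $A_{-k}$, and polynomials form a core.

\begin{lemma}\label{l2}
Let $k\ne0$ and $\kappa_k^2=k^{-2}+\frac94\gamma^{-4/3}|k|^{-2/3}$. Then $A_k$
is invertible, $Q_k=A_k^{-1}\ad$ extends to a bounded operator, and
\begin{equation}\label{res}
\|A_k^{-1}\|\le\gamma\kappa_k^2,\qquad
\|aA_k^{-1}\|\le\kappa_k,\qquad \|Q_k\|\le\kappa_k,\qquad
\|aQ_k\|\le\gamma^{-1}.
\end{equation}
\end{lemma}

To prove it, let $x_t$ be the Ornstein--Uhlenbeck process generated by
$-\gamma N$, and put $T=\tanh(\gamma t/2)$. Given $x_0$ and $x_t$, the integral
of the process over $[0,t]$ is Gaussian, with mean $T(x_0+x_t)/\gamma$ and
variance $2(\gamma t-2T)/\gamma^2$. The Feynman--Kac formula yields
\[
e^{-tA_k}=e^{-ikv_0t-\phi(t)}\;e^{-ikTx/\gamma}\,e^{-\gamma tN}\,e^{-ikTx/\gamma},
\qquad \phi(t)=\frac{k^2}{\gamma^2}(\gamma t-2T).
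\]
Hence $\|e^{-tA_k}\|=e^{-\phi(t)}$. This norm is known, see \cite{MSV}. Since
$\gamma t-2T=2(\operatorname{artanh}T-T)\ge\frac23T^3$, the inverse function of
$\phi$ satisfies $t(\phi)\le\gamma\phi/k^2+(12\phi/\gamma k^2)^{1/3}$. Thus
\[
\|A_k^{-1}\|\le\int_0^\infty t(\phi)e^{-\phi}d\phi
\le\frac\gamma{k^2}+\frac{12^{1/3}\,\Gamma(4/3)}{(\gamma k^2)^{1/3}}
\le\gamma\kappa_k^2 .
\]
The other bounds follow, as in \cite[Sec.~2.3]{IOS}, from
$\gamma\|au\|^2=\operatorname{Re}\langle u,A_ku\rangle$. The choice
$u=A_k^{-1}h$ gives the second, and the third follows because
$Q_k^*=aA_{-k}^{-1}$. The choice $u=A_k^{-1}\ad h$ gives
$\gamma\|au\|^2\le\|au\|\,\|h\|$, which is the fourth.

For $k=0$ define $Q_0e_n=e_{n+1}/(\gamma\sqrt{n+1})$. Then
\begin{equation}\label{q0}
\|Q_0\|=\|aQ_0\|=\gamma^{-1},\qquad \|\ad Q_0\|=\sqrt2\,\gamma^{-1}.
\end{equation}
Let $Q=\bigoplus_kQ_k$. Its range consists of vectors of mass zero. A vector
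$\psi\in\HH$ is a solution of mass $m$ if and only if
\begin{equation}\label{fix}
\psi=m+Q(b\psi).
\end{equation}
For $k=0$ this is \eqref{hier} itself. For $k\ne0$, \eqref{hier} states that
$\langle A_{-k}\varphi,\psi_k\rangle=\langle a\varphi,(b\psi)_k\rangle$ for all
polynomials $\varphi$. This extends to the domain of $N$, where it is equivalent
to $\psi_k=Q_k(b\psi)_k$.

The component of $u$ orthogonal to $e_0,\dots,e_{j-1}$ has norm at most
$\|au\|/\sqrt j$. Hence the $(j+1)$-th singular value of $Q_k$ is at most
$1/(\gamma\sqrt j)$, and for $k\neq0$ it is also at most $\kappa_k$. The sum of
the sixth powers of the singular values is therefore
$O(\kappa_k^4)=O(|k|^{-4/3})$. It follows that $Q$ belongs to the Schatten class
$\mathcal S_6$, and in particular is compact.

\section{Perturbation expansion and resummation}\label{sexp}

For real $\lambda$, a null vector of $1-Qb$ is a solution of mass zero, so it
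vanishes by Lemma \ref{l1}. By compactness $1-Qb$ is then invertible. With
$b_0=f-\gamma v_0$ put
\[
K=(1-b_0Q)^{-1}Qs\in\mathcal S_6,\qquad \psi^{[0]}=(1-b_0Q)^{-1}1 .
\]
The solution of mass one is
\begin{equation}\label{sol}
\psi(\lambda)=(1-\lambda K)^{-1}\psi^{[0]}.
\end{equation}
It is meromorphic in $\CC$ and has no real pole. For real $\lambda$ it equals
$F/G$, by Lemma \ref{l1}.

{\it The poles do not depend on the frame.} A point is a pole of $\psi$ exactly
when it is a pole of $\int\varphi\,G\psi$ for some $\varphi\in C_c^\infty$.
These scalar functions are determined by their values $\int\varphi F$ on the
real axis.

The Taylor coefficients of \eqref{sol} are $\psi^{[r]}=K^r\psi^{[0]}$, and they
contain only harmonics $|k|\le r$. The coefficients of \cite{GIO} solve
\eqref{hier} order by order, with the same normalization, and each order lies in
$\HH$ by \eqref{old} and \eqref{dict}. By \eqref{fix} they obey the same
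recursion, so the two series coincide. Thus $R$ is the modulus of the pole
nearest to the origin.

\medskip\noindent{\it Resummation.} The following facts hold for any
$K\in\mathcal S_6$ \cite[Sec.~XI.9]{DS}. The regularized determinant
$D(\lambda)=\det_6(1-\lambda K)$ is entire, and it vanishes exactly where
$1-\lambda K$ is not invertible. The product $D(\lambda)(1-\lambda K)^{-1}$ is
entire as well. Both are bounded by $Ce^{C|\lambda|^6}$, with $C$ controlled by
the $\mathcal S_6$ norm of $K$. Cauchy's estimate on $|\lambda|=r^{1/6}$, in the
rest frame, gives \eqref{resum}. The coefficients are generated by
\[
D(\lambda)=\exp\Big(-\sum_{j\ge6}\frac{\lambda^j}j\operatorname{tr}K^j\Big),
\qquad \Phi^{[r]}=G\sum_{j=0}^rD^{[j]}\psi^{[r-j]},
\]
the first formula being read near $\lambda=0$.

\medskip\noindent{\it Regularity.} Put
$\|\psi\|_{j,l}^2=\sum(1+n)^j(1+|k|)^{2l}|c_{n,k}|^2$. Multiplication by $b$ is
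bounded in each of these norms. Eqs.~\eqref{fix} and \eqref{res} give
$\|\psi\|_{0,l+1/3}\le C\|\psi\|_{0,l}$. Solving \eqref{hier} for $\gamma nc_n$
and dividing by $\sqrt n$ gives $\|\psi\|_{j+1,l}\le C\|\psi\|_{j,l+1}$. Hence
the $c_{n,k}$ decay faster than any power of $n+|k|$, locally uniformly in
$\lambda$ away from the poles. By Cauchy's estimate, so do their
$\lambda$-derivatives. Each derivative of $G^{1/2}e_n$ is bounded by a power of
$1+n$, so termwise differentiation is legitimate. This proves
Theorem \ref{t1}(c).

\medskip\noindent{\it Coefficients.} Work in the rest frame and let $\ell<R$.
Then $\ell^r\|\psi^{[r]}\|\le C$ for all $r$, which by \eqref{dict} is the
second bound in \eqref{new}. For the first, fix $r$ and put
\[
L=r+|f|+\ell,\qquad
Y_n=\sup_{n'\ge n}\ \max_{r'\le r}\ \ell^{r'}\|c^{[r']}_{n'}\|,
\qquad\text{so that }\ Y_n\le Y_{n-1}\le C .
\]
The operator $\partial_q$ has norm at most $r$ on the harmonics present.
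Therefore \eqref{hier} gives
\[
Y_n\le\frac L{\gamma\sqrt n}\big(\sqrt2\,Y_n+Y_{n-1}\big),\qquad n\ge1 .
\]
If $\gamma\sqrt n>3L$, this implies $Y_n\le3L\,Y_{n-1}/(\gamma\sqrt n)$. If
$\gamma\sqrt n\le3L$, the same inequality follows from $Y_n\le Y_{n-1}$. Thus
$Y_n\le C(3L/\gamma)^n/\sqrt{n!}$, and Theorem \ref{t1}(b) follows.

\section{Bounds on the radius and proof of Theorem \ref{t1}}

It remains to prove \eqref{lower}. In the moving frame $b=\lambda s$. It
suffices to show that
\begin{equation}\label{null}
\psi=\lambda Q(s\psi)
\end{equation}
forces $\psi=0$ in each of the two closed discs defined by \eqref{lower}.

\medskip\noindent{\it The torque bound.} Let $f\ne0$,
$|\lambda|\le\frac3{10}|f|$ and $y_n=\|c_n\|$. Since $\|aQ\|\le\gamma^{-1}$,
\begin{equation}\label{en}
\|a\psi\|^2\le\frac{|\lambda|^2}{\gamma^2}\|\psi\|^2\le\frac{9v^2}{100}\|\psi\|^2 .
\end{equation}
The idea is that the rotation pushes a solution of mass zero up to Hermite
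indices of order $v^2$, where it dissipates more than \eqref{en} allows.
Precisely, with $t=\sqrt{8/3}$,
\begin{equation}\label{ind}
y_{n-1}\le\frac{t\sqrt n}{|v|}\,y_n\qquad\text{for }\
1\le n\le n_1:=\lfloor v^2/8\rfloor+1 .
\end{equation}
Eq.~\eqref{hier} at $n=0$, together with $c_{0,0}=0$, gives $c_0=-\wt c_1/v$.
This proves \eqref{ind} for $n=1$. For $n\ge1$ write \eqref{hier} as
\[
(\gamma n+ikv)\,c_{n,k}
=-ikv\;\frac{\sqrt{n+1}\,c_{n+1,k}+\sqrt n\,c_{n-1,k}}v
+\gamma n\;\frac{\lambda\,(sc_{n-1})_k}{\gamma\sqrt n}.
\]
Apply the Cauchy--Schwarz inequality to the two terms on the right, divide by
$\gamma^2n^2+k^2v^2$, and sum over $k$:
\[
y_n^2\le\frac{(\sqrt{n+1}\,y_{n+1}+\sqrt n\,y_{n-1})^2}{v^2}
+\frac{|\lambda|^2}{\gamma^2n}\,y_{n-1}^2 .
\]
Suppose that \eqref{ind} holds at some $n\le v^2/8$. Then the last term is at
most $t^2|\lambda/f|^2y_n^2\le\frac13y_n^2$, and
$\sqrt n\,y_{n-1}/|v|\le\frac t8y_n$. Since $\sqrt{2/3}=t/2$,
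\[
\frac{\sqrt{n+1}}{|v|}\,y_{n+1}\ge\Big(\frac t2-\frac t8\Big)y_n=\frac{y_n}t .
\]
This is \eqref{ind} at $n+1$. Now $\|a\psi\|^2=\sum ny_n^2$, so \eqref{ind} and
\eqref{en} give
\[
\|\psi\|^2=\sum_{n=1}^{n_1}y_{n-1}^2+\sum_{n\ge n_1}y_n^2
\le\Big(\frac{t^2}{v^2}+\frac1{n_1}\Big)\|a\psi\|^2
\le\frac{32}{3v^2}\|a\psi\|^2\le\frac{96}{100}\|\psi\|^2 .
\]
Hence $\psi=0$.

\medskip\noindent{\it The friction bound.} Let $|\lambda|\kappa_1\le\frac23$.
Since $\ov s=0$, the average of \eqref{null} is
$\ov\psi=\lambda Q_0\,\ov{s\wt\psi}$. From $\ov{s^2}=\frac12$ and \eqref{q0} it
follows that $\|\ad\ov\psi\|\le|\lambda|\,\|\wt\psi\|/\gamma$. For $k\ne0$,
\[
\psi_k=\lambda Q_k(s\wt\psi)_k+\lambda s_kA_k^{-1}\ad\ov\psi .
\]
By \eqref{res} and $\kappa_k\le\kappa_1$,
\[
\|\wt\psi\|\le\Big(|\lambda|\kappa_1+\frac{|\lambda|^2\kappa_1^2}{\sqrt2}\Big)\|\wt\psi\|
\le\Big(\frac23+\frac4{9\sqrt2}\Big)\|\wt\psi\| .
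\]
The last factor is less than $1$. Hence $\wt\psi=0$, and then $\ov\psi=0$.
Theorem \ref{t1} is proved.

\section{Strong friction. Finiteness of the radius}

Work in the rest frame. For $k\ne0$ let $u=Q_kh$, with Hermite coefficients
$u_n$ and $h_n$. The components $n=0,1$ of $A_ku=\ad h$ give $u_1=0$ and
$ik(u_0+\sqrt2u_2)=h_0$. Therefore
\[
\Big\|u-\frac{h_0}{ik}e_0\Big\|^2=2|u_2|^2+\sum_{n\ge2}|u_n|^2
\le\frac32\|au\|^2\le\frac3{2\gamma^2}\|h\|^2 .
\]
Together with \eqref{q0}, this shows that $Q$ converges in norm, as
$\gamma\to\infty$, to the compact operator $Q_\infty$ that maps $\psi$ to the
primitive of $\wt c_0$ with zero average.

The solutions of $\psi=m+Q_\infty(b\psi)$ are functions of $q$ alone. Write
their Fourier coefficients as $(-1)^ky^\pm_k$ at the harmonics $\pm k$,
$k\ge0$. Then $y_0^\pm=m$ and
\[
2(k\pm if)\,y^\pm_k=\lambda\,(y^\pm_{k-1}-y^\pm_{k+1}),\qquad k\ge1 .
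\]
This is the Bessel recursion, familiar from the overdamped theory \cite{Ri}. For
$\lambda\ne0$ the discrete Wronskian of two solutions has constant modulus, so
the solutions tending to zero are the multiples of $I_{k\pm if}(\lambda)$. Put
\[
\nu=if,\qquad w=\lambda^2/4,\qquad
\mathcal I=\sum_{n\ge0}\frac{w^n}{n!\,(1+\nu)\cdots(n+\nu)}
=\Gamma(1+\nu)\Big(\frac\lambda2\Big)^{-\nu}I_\nu(\lambda).
\]
Then $1-Q_\infty b$ fails to be invertible exactly at the zeros of $\mathcal I$
and at their complex conjugates. For $m=1$ one has
$y_1^+=I_{1+\nu}/I_\nu=\partial_\lambda\mathcal I/\mathcal I$, which has a
nonzero residue at every zero of $\mathcal I$.

On compact sets avoiding these points, $1-Qb$ is invertible for large $\gamma$,
and its inverse converges uniformly. This gives $\liminf R\ge R_\infty$. The
integral of $c_{0,1}$ over a small circle around a zero of $\mathcal I$ has a
nonzero limit, so $\limsup R\le R_\infty$.

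The size of $R_\infty$ is a classical matter, and a short argument suffices. At
a zero, the recursion with $y^+_0=0$ gives $|1+\nu|\,\|y^+\|\le|\lambda|\,\|y^+\|$.
Hence $R_\infty\ge|f|$. Conversely, suppose that $\mathcal I\ne0$ for $|w|<W$,
and write $\partial_w\log\mathcal I=\sum t_nw^n$. Since
$\log|\mathcal I|\le W/|1+\nu|$ in this disc, Carath\'eodory's inequality gives
\[
|t_n|\,W^n\le\frac{2(n+1)}{|1+\nu|}.
\]
The equation $w\,\partial_w^2\mathcal I+(1+\nu)\partial_w\mathcal I=\mathcal I$
gives $t_0=1/(1+\nu)$ and $(n+1+\nu)t_n=-\sum_{i+j=n-1}t_it_j$. As $t_1\ne0$,
the radius $R_\infty$ is finite. For fixed $n$ and $|f|\to\infty$ one has
$|t_n|\sim C_n|f|^{-2n-1}$, where $C_n$ is the Catalan number. Therefore
\[
\limsup_{|f|\to\infty}\frac{R_\infty^2}{4f^2}\le
\Big(\frac{2(n+1)}{C_n}\Big)^{1/n},
\]
and the right side tends to $1/4$ as $n\to\infty$. This proves
Theorem \ref{t2}(b).

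\medskip
For Theorem \ref{t2}(c), fix $\gamma$ and let $\Omega$ be the set of complex $f$
for which $1-fQ$ is invertible. It contains $\RR$, and its complement is
discrete. By Section \ref{sexp}, the mean value
$\mathcal C(\lambda,f)=\langle\cos q,\psi\rangle$ is a quotient of holomorphic
functions on $\CC\times\Omega$, with denominator $D(\lambda,f)$. Let $Z$ be its
polar divisor, and let $Z_f$ be the slice of $Z$ at $f$, counted with
multiplicity.

Since $D(0,f)=1$ and $|D|\le Ce^{C|\lambda|^6}$, Jensen's formula shows that
$Z_f$ has $O(\ell^6)$ points in $|\lambda|\le\ell$, locally uniformly in $f$.
The sums $\pi_j(f)=\sum_{\lambda\in Z_f}\lambda^{-j}$, $j\ge7$, are thus
holomorphic in $\Omega$.

The slice $Z_0$ is not empty, because $\mathcal C(\lambda,0)=-I_1/I_0$. The
function $\sum_{\lambda\in Z_0}\lambda^{-6}(\lambda-z)^{-1}$ therefore has
poles, so its Taylor coefficients $\pi_j(0)$ do not all vanish. Consequently
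$Z_f$ is nonempty for all $f$ outside a discrete subset of $\Omega$. A point of
$Z_f$ is a pole of $\mathcal C(\cdot,f)$ unless it is a point of indeterminacy.
For a meromorphic function of two variables such points are isolated, hence
countable. This proves Theorem \ref{t2}(c).

\section{Weak friction: the resonance layer}

The lower bound in \eqref{weak} follows from \eqref{lower}. Suppose that the
upper bound fails. Then there is a sequence along which
\[
\ep:=\gamma^{1/3}\to0,\qquad v\ne0,\qquad v\to v_\infty\in\RR,\qquad
R>\tfrac32\ep^2 .
\]
All limits in this section are taken along it or along subsequences. Use the
moving frame, and translate $q$ so that $s=\cos q$.

\medskip\noindent{\it Removing the equilibrium part.} The function
$\psi_*=e^{\lambda\sin q}/I_0(\lambda)$ has mass one and satisfies
$\partial_q\psi_*=\lambda s\psi_*$. Hence $\chi=(\psi_*-\psi)/(v\lambda)$ is
holomorphic for $|\lambda|\le\frac32\ep^2$, has mass zero, and solves
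\begin{equation}\label{chi}
\big[\gamma N+(v+x)\partial_q\big]\chi=\lambda\ad(s\chi)+s\psi_* .
\end{equation}
This is the only place where $v\neq0$ is used. As $\ov{s\psi_*}=0$, the average
of \eqref{chi} gives $\ov\chi=\lambda Q_0\,\ov{s\wt\chi}$.

\medskip\noindent{\it Rescaling.} Put
\[
\lambda=\ep^2\Lambda,\qquad p=v+x=\ep P,\qquad E=e^{-x^2/4},\qquad
u=\ep E\wt\chi\in L^2\Big(\frac{dq}{2\pi}\,dP\Big).
\]
Multiplication by $E$ is a multiple of a unitary map from $\HH$ to this space.
It carries $\ep a$, $\ep\ad$ and $A_k/\ep$ to
\[
B=\partial_P+\frac{\ep x}2,\qquad \Bd=-\partial_P+\frac{\ep x}2,\qquad
\sA_k=\Bd B+ikP .
\]
Let $S$ be the image of $\gamma\ad Q_0$. From \eqref{q0} and the identity
$a(\gamma\ad Q_0)=\ad+\gamma Q_0$,
\begin{equation}\label{S}
\|S\|=\sqrt2,\qquad\|BS-\Bd\|\le\ep .
\end{equation}
Eq.~\eqref{chi} becomes
\begin{equation}\label{scaled}
\sA_ku_k=\Lambda\Bd(su)_k+\Lambda^2s_k\,S\,\ov{su}+(s\psi_*)_kE,\qquad k\ne0 .
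\end{equation}

\begin{lemma}\label{l3}
Along the sequence, let $u$ have zero average and solve
$\sA_ku_k=\Bd h_k+l_k$ for $k\neq0$, with $h$ and $l$ bounded in $L^2$. Then
$\|u_k\|\le4|k|^{-1/3}(\|h_k\|+\|l_k\|)$, and the sequence $u$ is precompact in
$L^2$.
\end{lemma}

Indeed, for $\ep\le1$ one has $\varkappa:=\ep^2\kappa_k\le2|k|^{-1/3}$, and
\eqref{res} reads
\[
\|\sA_k^{-1}\|\le\varkappa^2,\qquad
\|B\sA_k^{-1}\|\le\varkappa,\qquad\|\sA_k^{-1}\Bd\|\le\varkappa,\qquad
\|B\sA_k^{-1}\Bd\|\le1 .
\]
This gives the stated estimate, which controls large $k$. It also shows that
$Bu_k$ is bounded, so $u_k$ is bounded in $H^1_{\rm loc}$. To control large $P$,
pair the equation with $\sigma u_k$, where $\sigma=P/\sqrt{1+P^2}$, and take the
imaginary part. Since $|\sigma|,|\sigma'|\le1$,
\[
|k|\int P\sigma|u_k|^2dP\le\|u_k\|\,\|Bu_k\|
+\|h_k\|\big(\|Bu_k\|+\|u_k\|\big)+\|l_k\|\,\|u_k\| .
\]
Rellich's theorem completes the proof.

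\medskip\noindent{\it The limit equation.} The last term of \eqref{scaled} is
not bounded in $L^2$, but it can be absorbed. For $k\neq0$ put
$\zeta_k=(s\psi_*)_kE/(1+ikP)$. Then
\[
(s\psi_*)_kE=\sA_k\zeta_k-\Bd(B\zeta_k)+\zeta_k,\qquad
B\zeta_k=-\frac{ik\,(s\psi_*)_kE}{(1+ikP)^2},
\]
because $BE=0$. For bounded $\Lambda$, both $\zeta$ and $B\zeta$ converge in
$L^2$, and their harmonics $|k|\ge2$ tend to zero.

Apply Lemma \ref{l3} to $u-\zeta$, at points $\Lambda$ that converge. If $u$ is
bounded, it has a limit point. If $\|u\|\to\infty$, then $u/\|u\|$ has a limit
point of norm one. If $h\to h_\infty$ in $L^2(dP)$, then by \eqref{S} every weak
limit of $Sh$ has derivative $-h_\infty'$, and so equals $-h_\infty$. Thus in
both cases the limit point, again called $u$, solves
\begin{equation}\label{lim}
(-\partial_P^2+ikP)u_k=-\Lambda\,\partial_P(su)_k-\Lambda^2s_k\,\ov{su}
+\theta s_k\quad(k\ne0),\qquad u_0=0,
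\end{equation}
in the sense of distributions. Here $\theta=e^{-v_\infty^2/4}$ in the first case
and $\theta=0$ in the second.

For $|k|\ge2$, Lemma \ref{l3} gives in the limit
$\|u_k\|\le C|k|^{-1/3}(\|u_{k-1}\|+\|u_{k+1}\|)$. Using this twice shows that
$\sum|k|\,\|u_k\|^2<\infty$. Call a solution of \eqref{lim} with this property
{\it admissible}.

Eq.~\eqref{lim} is a form of the equation for a wave--particle resonance with
velocity diffusion. That equation, and the layer width $\gamma^{1/3}$, are well
known in plasma physics \cite{ZK,BBP,BM}. What is needed here is a singularity
at complex amplitude.

\begin{lemma}\label{l4}
(i) For $\Lambda$ outside a discrete subset of $\CC$, Eq.~\eqref{lim} with
$\theta=0$ has no nonzero admissible solution.

(ii) There is $\mu_*\in(0,\frac32)$ such that Eq.~\eqref{lim} with
$\Lambda=-i\mu_*$ and $\theta\ne0$ has no admissible solution.
\end{lemma}

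This lemma yields the contradiction. Choose a circle $|\Lambda|=\ell$, with
$\mu_*<\ell<\frac32$, that avoids the discrete set in (i). On this circle
$\|u\|$ is bounded uniformly along the sequence; otherwise $u/\|u\|$ would
produce a nonzero admissible solution with $\theta=0$. Since $u$ is holomorphic
in the disc, the maximum principle bounds it at $\Lambda=-i\mu_*$. A limit point
there contradicts (ii). Theorem \ref{t2}(a) is thus reduced to Lemma \ref{l4}.

\section{A pole of the limit equation and proof of Theorem \ref{t2}}

\noindent{\it Reduction to one integral equation.} Put $\Lambda=-i\mu$ and
$z_k(y)=\int e^{iyP}u_k\,dP$. Then $z_0=0$ and, for $k\neq0$,
\begin{equation}\label{z}
(k\partial_y+y^2)z_k=\frac{\mu y}2(z_{k-1}+z_{k+1})+\delta_{|k|,1}\,h,
\end{equation}
where
\[
h=\frac{\mu^2}4\,w+\pi\theta\,\delta(y),\qquad w=z_1+z_{-1}.
\]
Given $h$, the positive and the negative harmonics decouple. The vectors
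$d^\pm=(\sqrt k\,z_{\pm k})_{k\ge1}$ belong to $L^2(\RR;\ell^2)$ and satisfy
\begin{equation}\label{d}
\pm\partial_yd^\pm=H(y)d^\pm+h\,\mathbf e,\qquad
H(y)=-y^2\operatorname{diag}(1/k)+\mu yX .
\end{equation}
Here $\mathbf e=(1,0,\dots)$, and $X$ is the symmetric matrix whose only nonzero
entries are $X_{k,k+1}=X_{k+1,k}=1/(2\sqrt{k(k+1)})$. With
$\Sigma=\operatorname{diag}((-1)^{k-1})$ one has $\Sigma X\Sigma=-X$. The
spectrum of $X$ is thus symmetric, and $\operatorname{tr}X^2=\frac12$ implies
$\|X\|\le\frac12$.

Let $W(y,y')$, $y\ge y'$, be the propagator of $\partial_yd=H(y)d$. Since $H$ is
symmetric, the propagator of $d^-$ from $y$ down to $y'$ is $W(y,y')^{\sf T}$.
For a solution of the $+$ equation with $h\in L^2$, and with
$|z|^2=\sum_{k\ge1}|z_k|^2\le|d^+|^2$,
\[
\partial_y|d^+|^2+(1+y^2)|z|^2\le\big(2+2|\mu y|-y^2\big)_+|d^+|^2+|h|^2 .
\]
The coefficient on the right is integrable. By Gronwall's lemma $W$ is uniformly
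bounded, and the solution with zero data at $-\infty$ satisfies
\begin{equation}\label{gr}
\sup_y|d^+|^2+\int(1+y^2)|z|^2dy\le C\|h\|^2 ,
\end{equation}
locally uniformly in $\mu\in\CC$. The same holds for $d^-$, with zero data at
$+\infty$.

Let $M=M_\mu$ be the operator with the symmetric kernel
\[
M(y,y')=W\big(\max(y,y'),\min(y,y')\big)_{11}.
\]
By \eqref{gr} and \eqref{z}, it maps $L^2(\RR)$ boundedly into
$L^2((1+y^2)dy)\cap H^1_{\rm loc}$. Hence $M$ is compact on $L^2(\RR)$, and
$M(\cdot,0)\in L^2(\RR)$. Moreover $M$ is entire in $\mu$ and self-adjoint for
real $\mu$.

For an admissible solution, $|d^\pm|$ tends to zero along some sequence
$y\to\mp\infty$. Duhamel's formula then expresses $d^\pm$ in terms of $h$, and
gives
\begin{equation}\label{int}
w=\frac{\mu^2}4\,Mw+\pi\theta\,M(\cdot,0).
\end{equation}
If $\theta=0$ and $w=0$, then $h=0$ and $u=0$. Part (i) of Lemma \ref{l4} now
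follows from the analytic Fredholm theorem.

\medskip\noindent{\it Even functions.} From now on $0\le\mu\le\frac32$. The
identity $H(-y)=\Sigma H(y)\Sigma$ implies
$W(-y',-y)=\Sigma W(y,y')^{\sf T}\Sigma$. Hence $M$ commutes with the reflection
$y\to-y$. With $\alpha(y)=W(y,0)^{\sf T}\mathbf e$,
\[
M(y,-y')=\sum_{k\ge1}(-1)^{k-1}\alpha_k(y)\alpha_k(y'),\qquad y,y'>0 .
\]
Let $h$ now be any real, even function in $L^2$ with compact support. Let
$d=d^-$ be the corresponding solution of \eqref{d} that vanishes for large $y$,
and write $d_k=\sqrt k\,z_k$, dropping the sign of the harmonic. Then
$d(0)=\int_0^\infty\alpha h\,dy$, and
\begin{equation}\label{form}
\tfrac12\langle h,Mh\rangle=2\int_0^\infty hz_1\,dy+\sum_{k\ge1}(-1)^{k-1}d_k(0)^2,
\qquad (Mh)(0)=2d_1(0).
\end{equation}

\medskip\noindent{\it An eigenvalue crosses.} Take $\mu=\frac32$. For
$y\ge y'\ge0$, expand $W(y,y')$ in powers of the term $\mu yX$. All terms have
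nonnegative entries, and the diagonal factors are contractions. Therefore
$M(y,y')\ge e^{-(y^3-y'^3)/3}$, and in particular $\alpha_1(y)\ge e^{-y^3/3}$.

The term of order $j$ in $W(y,0)$ has norm at most $(\mu y^2/4)^j/j!$. Only odd
$j$ contribute to the components of $\alpha(y)$ with even index, so these
components have total norm at most $\sinh(3y^2/8)$. If $h$ is the indicator
function of $[-Y,Y]$, it follows that
\[
\langle h,Mh\rangle\ge\iint_{[-Y,Y]^2}e^{-|y^3-y'^3|/3}\,dy\,dy'
-2\Big(\int_0^Y\sinh\frac{3y^2}8\,dy\Big)^2 .
\]
Take $Y=6/5$. Since $e^{-t}\ge1-t$, the first term is at least
$4Y^2(1-\frac2{15}Y^3)>4.43$. Since $\sinh t\le1.05\,t$ for $0\le t\le0.54$, the
subtracted term is at most $2(1.05\,Y^3/8)^2<0.11$. As $\|h\|^2=2.4$,
\[
\langle h,Mh\rangle>\tfrac95\|h\|^2>\tfrac{16}9\|h\|^2 .
\]
The top of the spectrum of $\frac{\mu^2}4M_\mu$ on even functions is continuous
in $\mu$. It vanishes at $\mu=0$ and exceeds $1$ at $\mu=\frac32$. So there are
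$\mu_*\in(0,\frac32)$ and a real, even $\varphi\ne0$ with
\begin{equation}\label{eig}
M_{\mu_*}\varphi=\frac4{\mu_*^2}\,\varphi,\qquad\frac4{\mu_*^2}>\frac{16}9 .
\end{equation}

\medskip\noindent{\it The source couples to the eigenfunction.} The claim is
that, for $0\le\mu\le\frac32$ and all real, even $h\in L^2$,
\begin{equation}\label{key}
\langle h,Mh\rangle\le\tfrac{16}9\|h\|^2+\tfrac32\,(Mh)(0)^2 .
\end{equation}
By continuity $h$ may be taken with compact support. The $z_k$ of \eqref{form}
satisfy
\[
-kz_k'=-y^2z_k+\frac{\mu y}2(z_{k-1}+z_{k+1})+\delta_{k,1}h,\qquad z_0=0 .
\]
Introduce the weights
\[
\eta_1=2y-2,\qquad \eta_k=1+\frac{2y}k\quad(k\ge2),
\]
for which $k\eta_k'=2$. Multiply the equation by $2\eta_kz_k$, integrate over
$y>0$, sum over $k$, and add $2\int_0^\infty hz_1\,dy$ to both sides:
\begin{multline}\label{mult}
2\int_0^\infty hz_1\,dy-2d_1(0)^2+\sum_{k\ge2}d_k(0)^2\\
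=\int_0^\infty\Big[2(2y-1)hz_1-\sum_{k\ge1}(2+2y^2\eta_k)z_k^2
+\mu y\sum_{k\ge1}(\eta_k+\eta_{k+1})z_kz_{k+1}\Big]dy .
\end{multline}
The mixed terms are bounded as follows, the last line being for $k\ge2$:
\begin{align*}
2(2y-1)hz_1&\le\tfrac{16}9h^2+\tfrac9{16}(2y-1)^2z_1^2,\\
\mu y(\eta_1+\eta_2)z_1z_2&\le y\,|3y-1|\,\big(\tfrac12z_1^2+\tfrac98z_2^2\big),\\
\mu y(\eta_k+\eta_{k+1})z_kz_{k+1}&\le\tfrac34y(\eta_k+\eta_{k+1})(z_k^2+z_{k+1}^2).
\end{align*}
The integrand in \eqref{mult} is then at most
$\frac{16}9h^2-\sum_k\Pi_k(y)z_k^2$, where
\begin{align*}
\Pi_1&=2-4y^2+4y^3-\tfrac9{16}(2y-1)^2-\tfrac12y|3y-1|,\\
\Pi_2&=2-\tfrac32y+\tfrac34y^2+2y^3-\tfrac98y|3y-1|,\\
\Pi_k&\ge2-3y+2y^2+\tfrac1k\big(4y^3-\tfrac{51}8y^2\big),\qquad k\ge3 .
\end{align*}
The last line uses $\frac1{k-1}+\frac2k+\frac1{k+1}\le\frac{17}{4k}$.

All the $\Pi_k$ are positive for $y\ge0$. For $y\le\frac13$ one has
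$y|3y-1|\le\frac1{12}$, whence
\[
\Pi_1\ge2-\tfrac49-\tfrac9{16}-\tfrac1{24}>0,\qquad
\Pi_2\ge2-\tfrac12-\tfrac3{32}>0 .
\]
For $y\ge\frac13$ use $y^3\ge\frac94y^2-\frac{81}{64}y$, which is the inequality
$y(y-\frac98)^2\ge0$. It gives
\[
\Pi_1\ge\tfrac{23}{16}-\tfrac{37}{16}y+\tfrac54y^2,\qquad
\Pi_2\ge2-\tfrac{93}{32}y+\tfrac{15}8y^2 .
\]
The lower bound for $\Pi_k$, $k\ge3$, is affine in $1/k\in[0,\frac13]$. At
$1/k=0$ it equals $2-3y+2y^2$. At $1/k=\frac13$ the same inequality for $y^3$
bounds it below by $2-\frac{75}{16}y+\frac{23}8y^2$. These four quadratics have
negative discriminants.

The left side of \eqref{mult} is therefore at most
$\frac{16}9\int_0^\infty h^2dy$. By \eqref{form},
$\frac12\langle h,Mh\rangle\le\frac{16}9\int_0^\infty h^2dy+3d_1(0)^2$, which is
\eqref{key}.

Eqs.~\eqref{eig} and \eqref{key} imply $(M_{\mu_*}\varphi)(0)\ne0$. On the other
hand, pairing \eqref{int} at $\mu=\mu_*$ with $\varphi$ gives
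$\theta\,(M_{\mu_*}\varphi)(0)=0$. This is impossible for $\theta\ne0$.
Lemma \ref{l4}(ii) follows, and Theorem \ref{t2} is proved.

\section{Conclusions}

The point $g=0$ is regular, and hypotheses (H1), (H2) of \cite{GIO} hold at
every real coupling. At positive temperature no real singularity separates the
rotating regime from the oscillating one, and the single formula \eqref{resum}
covers both. What limits the Taylor series is a complex zero of $D$. These zeros
play the role of the Lee--Yang zeros introduced for nonequilibrium lattice
models in \cite{BE}.

\medskip\noindent{\it Remarks:} (1) The proof of $R>\frac3{10}|f|$ uses only
$|s|\le1$. It applies to any smooth real periodic force $\lambda s(q)$ with this
normalization.

\noindent(2) Theorem \ref{t2} establishes sharpness in two limiting regimes. It
does not give a matching upper bound for all $(\gamma,f)$. In particular, the
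limit $\beta\to\infty$ at fixed $J,\xi,\tau$ is covered by the lower bound only.

\noindent(3) It is not shown that $R/\gamma^{2/3}$ has a limit in the regime of
\eqref{weak}, nor that the exceptional set in Theorem \ref{t2}(c) is empty.

\begin{thebibliography}{99}

\bibitem{IOS} A.~Iacobucci, S.~Olla, G.~Stoltz.
Convergence rates for nonequilibrium Langevin dynamics.
arXiv:1702.03685, 2017.

\bibitem{GIO} G.~Gallavotti, A.~Iacobucci, S.~Olla.
Nonequilibrium stationary state for a damped rotator.
arXiv:1310.5379, 2013.

\bibitem{LS} T.~Leli\`evre, G.~Stoltz.
Partial differential equations and stochastic methods in molecular dynamics.
{\em Acta Numerica}, 25:681--880, 2016.

\bibitem{GKLO} P.~L.~Garrido, T.~Komorowski, J.~L.~Lebowitz, S.~Olla.
Convergent power series for anharmonic chain with periodic forcing.
{\em Journal of Statistical Physics}, 193:34, 2026.

\bibitem{Ka} T.~Kato.
{\em Perturbation Theory for Linear Operators}. Springer, Berlin, 1966.

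\bibitem{Ri} H.~Risken.
{\em The Fokker--Planck Equation}, 2nd edition. Springer, Berlin, 1989.

\bibitem{MSV} B.~Mityagin, P.~Siegl, J.~Viola.
The shifted harmonic oscillator and the hypoelliptic Laplacian on the circle.
arXiv:2011.12027, 2020.

\bibitem{DS} N.~Dunford, J.~T.~Schwartz.
{\em Linear Operators, Part II}. Interscience, New York, 1963.

\bibitem{ZK} V.~E.~Zakharov, V.~I.~Karpman.
On the nonlinear theory of the damping of plasma waves.
{\em Soviet Physics JETP}, 16:351, 1963.

\bibitem{BBP} H.~L.~Berk, B.~N.~Breizman, M.~Pekker.
Nonlinear dynamics of a driven mode near marginal stability.
{\em Physical Review Letters}, 76:1256, 1996.

\bibitem{BM} J.~Barr\'e, D.~M\'etivier.
Vlasov--Fokker--Planck equation: stochastic stability of resonances and
unstable manifold expansion. arXiv:1703.01668, 2017.

\bibitem{BE} R.~A.~Blythe, M.~R.~Evans.
Lee--Yang zeros and phase transitions in nonequilibrium steady states.
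{\em Physical Review Letters}, 89:080601, 2002.

\end{thebibliography}

\end{document}
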